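\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,total={450pt,675pt}]{geometry}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title[The exact range of the Stein--Weiss inequality]{The exact range of the Stein--Weiss inequality\\ on non-compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all exponents and all power weights for which the Stein--Weiss inequality holds for $(-\Delta-|\rho|^2+\zeta^2)^{-\sigma/2}$ on a non-compact symmetric space of any rank. On the critical lines the answer differs in both directions from the characterization stated by Kumar, Ruzhansky and Zhang: one of their restrictions can be dropped, and in higher rank a new condition of parabolic type is necessary. Our result is a special case of a two-weight theorem for radial weights of at most polynomial growth and arbitrary decay. In rank one, for $p<q$, we remove the growth hypothesis, and we show that it cannot be removed in general. We also find the best constant in the critical $L^2$ inequality on a class of spaces that includes all those of rank one.
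\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
The theorem of Stein and Weiss \cite{SW58} says that the Riesz potential of order $0<\sigma<N$ on $\R^N$, placed between the weights $|x|^{-\beta}$ and $|y|^{-\alpha}$, maps $L^p$ to $L^q$ when $1<p\le q<\infty$, $\alpha<\frac N{p'}$, $\beta<\frac Nq$, $\alpha+\beta\ge0$ and $\frac1p-\frac1q=\frac{\sigma-\alpha-\beta}N$. The endpoint $p=1$ is treated in \cite{DP}, general pairs of weights in \cite{Saw88,GGK96}, and the best constant for $p=q$ in \cite{Her77,Bec08}.

Let $\X=G/K$ be a Riemannian symmetric space of non-compact type, with rank $\ell$, dimension $n$ and pseudo-dimension $\nu$. Write $|x|=d(x,o)$ for the distance to the origin and $|\rho|^2$ for the bottom of the $L^2$-spectrum of $-\Delta$. Throughout, $\zeta\ge0$ and $\sigma>0$, with $\sigma<\nu$ if $\zeta=0$. We study the inequality
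\begin{equation}\label{SW}
\big\||\cdot|^{-\beta}(-\Delta-|\rho|^2+\zeta^2)^{-\sigma/2}(|\cdot|^{-\alpha}f)\big\|_{L^q(\X)}\le C\|f\|_{L^p(\X)}.
\end{equation}
The operator has the positive kernel $k=k_{\zeta,\sigma}=\Gamma(\frac\sigma2)^{-1}\int_0^\infty t^{\sigma/2-1}e^{(|\rho|^2-\zeta^2)t}h_t\,dt$, where $h_t$ is the heat kernel. For $\zeta=0$ and $\sigma\ge\nu$ this integral diverges everywhere.

The unweighted case was settled in \cite{Ank92,CGM93}. With weights, large $\zeta$ was considered in \cite{KKR} and the case $\zeta=0$, $p=q=2$ in \cite{KRZa}. The closest work is that of Kumar, Ruzhansky and Zhang \cite[Theorems 1.1 and 1.2]{KRZ}, who state necessary and sufficient conditions for \eqref{SW}. More recently, Pitt inequalities on $\X$ were studied in \cite{RR}, and the weights for the maximal operator on real hyperbolic spaces were characterized in \cite{Ran}.

The conditions of \cite{KRZ} turn out to be neither necessary nor sufficient at critical exponents. Our aim is to find the true range of \eqref{SW}, and then to go beyond power weights and implicit constants.

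\subsection{Statement of main results}
Define the critical exponent $s$ and, for $\zeta\le|\rho|$, the critical power $\mu$ by
\[
\frac1s=\frac12+\frac{\zeta}{2|\rho|},\qquad
\mu=\begin{cases}\frac\sigma2-\frac{\ell+1}{2s'}&\text{if }0<\zeta\le|\rho|,\\[2pt] \sigma-\frac\nu2&\text{if }\zeta=0.\end{cases}
\]

\begin{theorem}[Stein--Weiss inequality]\label{T1}
Let $1\le p,q\le\infty$ and $\alpha,\beta\in\R$. Then \eqref{SW} holds if and only if $p\le q$ and all of the following are satisfied.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $\alpha<\frac n{p'}$ when $\alpha>0$, $\beta<\frac nq$ when $\beta>0$, $\alpha+\beta\ge0$, and $\frac1p-\frac1q\le\frac{\sigma-\alpha-\beta}n$. The last inequality is strict if $p=1$ and $\alpha(\alpha+\beta)=0$, or if $q=\infty$ and $\beta(\alpha+\beta)=0$.
\item $q\ge s$ and $p'\ge s$.
\item If $q=s$, then $\beta>\mu$. If $p'=s$, then $\alpha>\mu$. In either case $\alpha+\beta\ge\mu$, with strict inequality if $\mu=0$.
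\item If $0<\zeta<|\rho|$ and $p=q=s$, then
\begin{equation}\label{par}
\alpha+\beta\ge\frac\sigma2\qquad\text{and}\qquad\alpha+2\beta\ge\sigma-\frac1{s'},
\end{equation}
and at least one of these inequalities is strict. If $0<\zeta<|\rho|$ and $p=q=s'$, the same holds with $\alpha$ and $\beta$ exchanged.
\item If $\zeta=0$ and $p=q=2$, then $\alpha+\beta\ge\sigma$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{T1} differs from \cite[Theorem 1.2]{KRZ} in three ways.

(a) On the critical lines, \cite{KRZ} requires $\min\{\alpha,\beta\}>\mu$. In fact, on each line only one of the two powers has to exceed $\mu$. For example, $|x|^{-\beta}(-\Delta)^{-1}$ is bounded on $L^1(\X)$ for $1<\beta<2$, whereas \cite{KRZ} excludes every $L^1$ bound for $\zeta=|\rho|$.

(b) Equality in the last inequality of (i), always excluded in \cite{KRZ} at $p=1$ and $q=\infty$, is allowed if $p=1$ and $\alpha<0<\alpha+\beta$, and in the dual case. This agrees with the Euclidean result \cite{DP}.

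(c) The second inequality in \eqref{par} is new. It is redundant only in rank one. Take $\ell\ge2$, $\zeta=|\rho|/3$, $p=q=\frac32$, $\sigma=\frac56$, $\alpha=\frac5{12}$ and $\beta=0$. The conditions of \cite{KRZ} hold, but \eqref{SW} fails. The discrepancy comes from the weighted Kunze--Stein estimate in the proof of \cite[Proposition 3.12]{KRZ}. It would require the integral in Lemma \ref{shell}(d) to grow like $t^{(\ell-1)/2}$, and the true order is $t^{\ell-1}$.
\end{remark}

We turn to general weights. By \cite[Theorem 4.2.2]{AJ99}, $k(x)\asymp k_*(|x|)$ for $|x|\le4$ and $k\asymp\kappa$ for $|x|\ge1$. Here $k_*(r)$ is $r^{\sigma-n}$, $\log(2+\frac1r)$ or $1$ according as $\sigma<n$, $\sigma=n$ or $\sigma>n$, and
\begin{equation}\label{kappa}
\kappa(x)=\varphi_0(x)e^{-\zeta|x|}\begin{cases}(1+|x|)^{(\sigma-\nu-1)/2}&\text{if }\zeta>0,\\ (1+|x|)^{\sigma-\nu}&\text{if }\zeta=0,\end{cases}
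\end{equation}
with $\varphi_0$ the ground spherical function. We write $k(x,y)=k(y^{-1}x)$, and likewise for other kernels. A \emph{radial weight} is a measurable $w:(0,\infty)\to[0,\infty)$, and $w(x)$ means $w(|x|)$. It is \emph{moderate} if it is positive and, for some $C,M\ge0$,
\[
w(R)\le C(R/r)^Mw(r)\qquad\text{for all }0<r\le R.
\]
This covers all powers, all broken powers with logarithmic factors, and all positive non-increasing weights. For radial weights $u,v$ put
\[
Tf(x)=u(x)\int_\X k(x,y)v(y)f(y)\,dy.
\]
With $k^{(r)}=\min\{k,k_*(r)\}$ and $0\cdot\infty=0$, define the ball constant
\[
\cA=\sup_{z\in\X,\ 0<r\le1}\|v\|_{L^{p'}(B(z,r))}\,\|u\,k^{(r)}(\cdot,z)\|_{L^q(\X)}.
\]
Let $\cA^*$ be the same quantity for the \emph{adjoint data}, in which $(u,v,p,q)$ is replaced by $(v,u,q',p')$. For $0<\zeta<|\rho|$, we say that $(u,v)$ satisfies (P) if
\begin{gather}
\sup_{r\ge1}\Big(\int_1^r v^{s'}t^{\ell-1}dt\Big)^{1/s'}\Big(\int_{r^2}^\infty(u\,t^{\mu})^s\frac{dt}t\Big)^{1/s}<\infty,\tag{P1}\\
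\sup_{1\le r\le R\le r^2}\Big(\int_r^R v^{s'}dt\Big)^{1/s'}\Big(\int_R^{r^2}(u\,t^{\sigma/2-1})^sdt\Big)^{1/s}<\infty.\tag{P2}
\end{gather}
For $\zeta=0$, (P) means
\begin{equation}
\sup_{r\ge1}\Big(\int_1^rv^2t^{\nu-1}dt\Big)\Big(\int_r^\infty u^2t^{2\sigma-\nu-1}dt\Big)<\infty.\tag{P0}
\end{equation}

\begin{theorem}[Two-weight inequality]\label{T2}
Let $u,v$ be moderate and $1\le p\le q\le\infty$. Then $T:L^p(\X)\to L^q(\X)$ is bounded if and only if $\cA+\cA^*<\infty$ and, when $0\le\zeta<|\rho|$, the pair $(u,v)$ satisfies \textup{(P)} if $p=q=s$, and the pair $(v,u)$ satisfies \textup{(P)} if $p=q=s'$.
\end{theorem}

So, except at two points of the diagonal, it is enough to test on balls of radius at most one. An equivalent list of one-variable conditions opens Section \ref{S3}. The next result concerns the growth hypothesis.

\begin{theorem}[Arbitrary radial weights]\label{T3}\leavevmode
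\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\ell=1$ and $1\le p<q\le\infty$, then $\|T\|_{L^p\to L^q}\asymp\cA+\cA^*$, uniformly over all radial weights.
\item If $\X=\mathbb Y\times\mathbb Y$ with $\mathbb Y$ of rank one, there are $\zeta,\sigma,b>0$ and $1<p<q<\infty$ such that, for $u=e^{b|x|}$ and $v=e^{-b|x|}$, we have $\cA+\cA^*<\infty$ while $T$ is unbounded.
\end{enumerate}
\end{theorem}

Our last theorem gives the best constant when $\zeta=0$ and $p=q=2$. Put $D=\min\{n,\nu\}$. By Theorem \ref{T1}, \eqref{SW} then holds exactly when $\alpha+\beta=\sigma$ and $\alpha,\beta<D/2$. Let $m_\eta$ denote the multiplicity of a root $\eta$.

\begin{theorem}[Best constant]\label{T4}
Suppose that the numbers $m_\eta+m_{2\eta}$, for $\eta$ an indivisible root, are all $\ge2$ or all $\le2$. Let $\zeta=0$, $p=q=2$, $\alpha+\beta=\sigma$ and $\alpha,\beta<D/2$. Then the best constant in \eqref{SW} is that of $\R^D$, namely
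\[
C_D(\alpha,\beta)=2^{-\sigma}\,\frac{\Gamma(\frac D4-\frac\alpha2)\,\Gamma(\frac D4-\frac\beta2)}{\Gamma(\frac D4+\frac\alpha2)\,\Gamma(\frac D4+\frac\beta2)}.
\]
\end{theorem}

The hypothesis holds in rank one, for complex and for split groups, and for every irreducible space with a single root length.

\begin{remark}
Some questions remain open here. We do not find the best constant for other parameters or for the remaining root multiplicities. We do not characterize non-moderate weights in higher rank or for $p=q$, and we treat $p>q$ only for power weights.
\end{remark}

\subsection{Strategy of proof}
As in \cite{KRZ}, we separate a local part $T^0$ from a global part $T^\infty$, and we rely on the kernel estimates of \cite{AJ99} and on the Kunze--Stein phenomenon. The main step is to find the order of the norm of $T^\infty$ between two dyadic annuli when $p=q=s$.

The following picture motivates that step and is not used in the proofs. On $K$-invariant functions, the operator resembles a fractional power of a heat operator on the Weyl chamber, with the direction of $\rho$ as time. Mass spread over a region of size $r$ keeps its width until time $r^2$. This second scale produces (P1), (P2) and the combination $\alpha+2\beta$.

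Section \ref{S3} proves Theorems \ref{T2} and \ref{T1}. Sections \ref{S4} and \ref{S5} prove Theorems \ref{T3} and \ref{T4}.

\subsection{Applications}
Taking $\alpha=0$, $p=q$ and $\zeta=|\frac2p-1||\rho|$ in Theorem \ref{T1} gives Hardy's inequality at the bottom of the $L^p$-spectrum.

\begin{corollary}[Critical Hardy inequality]
The operator $|x|^{-\beta}(-\Delta-\frac4{pp'}|\rho|^2)^{-\sigma/2}$ is bounded on $L^p(\X)$
\begin{itemize}[leftmargin=*]
\item for $p=1$, if and only if $\frac\sigma2<\beta<\min\{\sigma,n\}$;
\item for $1<p<2$, if and only if $\frac\sigma2\le\beta\le\sigma$ and $\beta<\frac np$;
\item for $2<p<\infty$, if and only if $\sigma<\frac{\ell+1}p$, $\max\{\frac\sigma2,\sigma-\frac1p\}\le\beta\le\sigma$ and $(\sigma,\beta)\ne(\frac2p,\frac1p)$.
\end{itemize}
\end{corollary}

Taking $\alpha=0$ in Theorem \ref{T4} gives the following.

\begin{corollary}[Sharp fractional Hardy--Poincar\'e inequality]
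On the spaces of Theorem \ref{T4}, for $0<\sigma<D/2$ and $f\in C_c^\infty(\X)$,
\[
\|(-\Delta-|\rho|^2)^{\sigma/2}f\|_2\ge2^\sigma\frac{\Gamma(\frac D4+\frac\sigma2)}{\Gamma(\frac D4-\frac\sigma2)}\,\big\||\cdot|^{-\sigma}f\big\|_2,
\]
and the constant is optimal.
\end{corollary}

For $\sigma=1$ on real hyperbolic spaces this is the inequality of \cite{AK13,BGG17}. See \cite{FP} for Damek--Ricci spaces.

\section{Preliminaries}
Let $\fa^+$ be the positive Weyl chamber, $\Sigma^+$ the set of positive roots and $\Sigma_r^+$ the subset of indivisible ones. Then $n=\ell+\sum_{\eta\in\Sigma^+}m_\eta$ and $\nu=\ell+2|\Sigma_r^+|$. We write $\rho(H)=\langle\rho,H\rangle$, $\hat\rho=\rho/|\rho|$, $B_r=B(o,r)$ and $\theta=\frac1p-\frac1q$. The letter $\omega$ denotes an element of $K$, which has measure one. In the coordinates $x=\omega e^Ho$ the volume is $\delta(H)\,dH\,d\omega$, where
\[
\delta(H)=c\prod_{\eta\in\Sigma^+}(\sinh\eta(H))^{m_\eta}\lesssim e^{2\rho(H)},
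\]
with comparability at a fixed positive distance from the walls. For $1\le r\le2$ put $\phi_r=\varphi_{i(2/r-1)\rho}$, so that $\phi_2=\varphi_0$. By \cite{AJ99,NPP14},
\begin{equation}\label{phi}
\varphi_0(e^H)\asymp e^{-\rho(H)}\prod_{\eta\in\Sigma_r^+}(1+\eta(H)),\qquad \phi_r(e^H)\asymp e^{-2\rho(H)/r'}\quad(r<2).
\end{equation}
We also use the product formula $\int_K\varphi_0(x,\omega y)\,d\omega=\varphi_0(x)\varphi_0(y)$.

The Cartan projection is Lipschitz, so \eqref{phi} gives the Harnack property
\begin{equation}\label{har}
\kappa(x,y)\asymp\kappa(x',y')\qquad\text{if }d(x,x')+d(y,y')\lesssim1.
\end{equation}
A non-negative kernel with this property in $y$ is comparable to its composition with the average over unit balls. Hence, if it is bounded from $L^p$ to $L^q$, one may decrease $p$. Likewise, the property in $x$ allows one to increase $q$. We call this \emph{smoothing}. The $c$-neighbourhood of the orbit $Ke^Ho$ has volume $\asymp e^{2\rho(H)}$, so for fixed $c>0$ and $H\in\overline{\fa^+}$,
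\begin{equation}\label{orb}
|\{\omega\in K:\ d(\omega e^Ho,e^Ho)<c\}|\asymp e^{-2\rho(H)}.
\end{equation}

For bi-$K$-invariant $h\ge0$ we have Herz's inequality \cite{Her70} and the Kunze--Stein inequality \cite{Cow78}:
\begin{align}
\|f*h\|_t&\le\|f\|_t\int_\X h\,\phi_r&&(1\le r\le2,\ t\in\{r,r'\}),\label{herz}\\
\|f*h\|_r&\lesssim\|f\|_p\|h\|_r&&(1\le p<\min\{r,r'\}\ \text{ or }\ p=1).\label{ks}
\end{align}
The second follows from the case $r=2$ by interpolation with Young's inequality. We also use Hardy's inequality \cite{Muc72,Bra78}. For $1\le p\le q\le\infty$, the kernel $U(t)V(\tau)\one_{\tau<t}$ on an interval has $L^p\to L^q$ norm comparable to
\begin{equation}\label{hardy}
\sup_r\|V\|_{L^{p'}(\tau<r)}\|U\|_{L^q(t>r)}.
\end{equation}
We apply it after monotone changes of variable and integration over spheres.

The next reduction is standard. A related statement for the maximal operator is \cite[Theorem C]{Ran}.

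\begin{lemma}\label{rad}
If $N(\omega x,\omega y)=N(x,y)\ge0$ for all $\omega\in K$, and $1\le r<\infty$, then the norm of $N$ on $L^r$ equals its norm on non-negative $K$-invariant functions.
\end{lemma}
\begin{proof}
Put $f^\sharp(x)=(\int_K|f(\omega x)|^rd\omega)^{1/r}$. Then $\|f^\sharp\|_r=\|f\|_r$, and Minkowski's inequality gives $(Nf)^\sharp\le N(f^\sharp)$.
\end{proof}

Put $\kappa_t=\kappa(e^{t\hat\rho})$. Let $\gamma=\sigma/2$ if $\zeta>0$ and $\gamma=\sigma$ if $\zeta=0$.

\begin{lemma}\label{shell}
Let $t\ge1$ and $M\ge0$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For $1\le r<2$ we have $\int_{|x|=t}\kappa^r\asymp|B_t|\kappa_t^r$, which is comparable to a power of $t$ times $e^{2|\rho|(1-r/s)t}$.
\item If $1\le r\le\infty$ and $r>s$, then $\|\kappa\|_{L^r(|x|\ge t)}\lesssim e^{-ct}$ for some $c>0$. If also $r\le2$, then $(1+|x|)^M\kappa\phi_r\in L^1$.
\item If $\zeta\le|\rho|$, then $\int_{|x|=t}\kappa^s\asymp t^{s\mu-1}$ and $\int_{|x|=t}\kappa\phi_s\asymp t^{\gamma-1}$.
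\item $\int_{|x|=t}\phi_s^{s'}$ is comparable to $t^{\ell-1}$ if $0<\zeta<|\rho|$, and to $t^{\nu-1}$ if $\zeta=0$.
\item $(1+|x|)^M\phi_r\in L^{q'}$ for $1\le q<r\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Insert \eqref{kappa} and \eqref{phi}, and integrate over $\{H\in\fa^+:|H|=t\}$. Apart from $e^{-\zeta t}$ and polynomial factors, each integrand contains one exponential $e^{c\rho(H)}$. If $c>0$, Laplace's method at $H=t\hat\rho$ shows that it contributes $t^{(\ell-1)/2}e^{c|\rho|t}$. In particular $|B_t|\asymp t^{(\ell-1)/2}e^{2|\rho|t}$. If $c=0$, it contributes $t^{\ell-1}$. If $c<0$, it decays exponentially, because $\rho(H)\gtrsim|H|$ on $\fa^+$. The product in \eqref{phi} is $O(t^{(\nu-\ell)/2})$, and has this order in a cone about $\rho$. Finally $|\rho|+\zeta=2|\rho|/s$. Collecting the exponents gives each statement.
\end{proof}

\section{Proof of the main theorems}\label{S3}
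Let $u,v$ be moderate and $p\le q$. Consider the following conditions.
\begin{enumerate}[label=(C\arabic*),start=0,leftmargin=*,itemsep=3pt]
\item Either $\sigma>n\theta$, or $\sigma=n\theta$ and $1<p<q<\infty$.
\item $\sup_{0<r\le1}\|v\|_{L^{p'}(B_r)}\|uk\|_{L^q(\X\setminus B_r)}<\infty$.
\item $\sup_{r\ge1}u(r)v(r)<\infty$.
\item If $q=s$, then $\sup_{r\ge1}v(r)^s\int_1^\infty\big(u(\max\{r,t\})\,t^\mu\big)^s\frac{dt}t<\infty$.
\end{enumerate}
We say that (C) holds if they hold for $(u,v,p,q)$ and for the adjoint data. We show that (C), with (P) where Theorem \ref{T2} requires it, implies that $T$ is bounded. We then show that boundedness implies (P) and $\cA+\cA^*<\infty$, and that the latter implies (C).

Since $k\asymp k\one_{B_1}+\kappa$, the kernel of $T$ is comparable to that of $T^0+T^\infty$, where $k$ is replaced by $k\one_{B_1}$ in $T^0$ and by $\kappa$ in $T^\infty$. Put $u_j=u(2^j)$ and $v_j=v(2^j)$. Moderateness gives $u\lesssim u_j$ on $[2^j,C2^j]$ and $u\gtrsim u_j$ on $[2^j/C,2^j]$, and likewise for $v$.

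\subsection{Boundedness of $T^0$}
\begin{proposition}\label{loc}
If \textup{(C)} holds, then $T^0:L^p\to L^q$ is bounded.
\end{proposition}
\begin{proof}
Where $2|y|<|x|$ and $d(x,y)\le1$, we have $|x|\le2$ and $k(x,y)\asymp k(x)$. This part is bounded by \eqref{hardy} and (C1). The part $2|x|<|y|$ is its adjoint analogue.

Split the rest according to $2^j\le\min\{|x|,|y|\}<2^{j+1}$, $j\in\mathbb Z$. On the $j$th piece, $|x|$ and $|y|$ lie in $[2^j,2^{j+2}]$. As $p\le q$, it suffices to bound the pieces uniformly. By (C0) and Young's inequality, in its weak form if $\sigma=n\theta$, convolution with $k\one_{B_r}$ has norm $\lesssim k_*(r)r^{n(1-\theta)}$ for $r\le1$. For $j\ge0$ the piece therefore has norm $\lesssim u_jv_j$, and (C2) applies. For $j<0$, with $r=2^{j-1}$, its norm is
\[
\lesssim u_jv_jk_*(2^j)2^{jn(1-\theta)}\lesssim\|v\|_{L^{p'}(B_r)}\|uk\|_{L^q(B_{2r}\setminus B_r)},
\]
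and (C1) applies.
\end{proof}

\subsection{Boundedness of $T^\infty$}
We start with a weighted form of Herz's inequality.

\begin{lemma}\label{wh}
Let $h,w\ge0$ and $E\subset\X$ be $K$-invariant, and let $1\le q\le r\le2$. Then
\begin{align}
\|(wf)*h\|_{L^q(E)}&\le|E|^{1/q-1/r}\|h\|_r\|w\phi_r\|_{q'}\|f\|_q,\label{wh1}\\
\|(wf)*\varphi_0\|_{L^q(E)}&\le\|\varphi_0\|_{L^q(E)}\|w\varphi_0\|_{q'}\|f\|_q.\label{wh2}
\end{align}
\end{lemma}
\begin{proof}
By Lemma \ref{rad} we may take $f\ge0$ and $K$-invariant. Then $(wf)*h=h*(wf)$, whose $L^r$ norm is at most $\|h\|_r\int wf\phi_r$ by \eqref{herz}. Also $(wf)*\varphi_0=\varphi_0\int wf\varphi_0$. H\"older's inequality gives both claims.
\end{proof}

Let $\Omega_1=B_4$ and $\Omega_j=B_{2^{j+1}}\setminus B_{2^j}$ for $j\ge2$. Let $\cK_{ij}$ have kernel $\one_{\Omega_i}(x)\kappa(x,y)\one_{\Omega_j}(y)$. Put
\[
\Lambda(t,\tau)=\begin{cases}t^{\sigma/2-1}\min\{1,\tau/\sqrt t\}^{(\ell-1)/s'}&\text{if }0<\zeta<|\rho|,\\[2pt] t^{\sigma-(\nu+1)/2}\,\tau^{(\nu-1)/2}&\text{if }\zeta=0.\end{cases}
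\]

\begin{lemma}\label{block}
Let $0\le\zeta<|\rho|$ and fix $L$. For $j\le i+L$,
\[
\|\cK_{ij}\|_{L^s\to L^s}\lesssim2^{i/s+j/s'}\Lambda(2^i,2^j).
\]
\end{lemma}
\begin{proof}
If $j\ge i-1$, then $d(x,y)\lesssim2^i$. Inequality \eqref{herz} and Lemma \ref{shell}(c) give the bound $2^{i\gamma}\asymp2^i\Lambda(2^i,2^i)$.

Let $j\le i-2$, so that $2^{i-1}\le d(x,y)\le2^{i+2}$. Apply \eqref{wh1} with $q=r=s$, $w=\one_{\Omega_j}$ and $h$ the restriction of $\kappa$ to this range. By Lemma \ref{shell}(c) and (d), we get the bound $2^{i\mu+j\nu/2}$ if $\zeta=0$ and $2^{i\mu+j\ell/s'}$ if $\zeta>0$. This proves the lemma if $\zeta=0$, or if $2j\le i$.

It remains to prove the bound $2^{i(\sigma/2-1)}2^{i/s+j/s'}$ for $\zeta>0$. In our range of distances $\kappa\asymp2^{i(\sigma/2-1)}k_{\zeta,2}$. So it suffices to show that
\begin{equation}\label{green}
\text{the kernel }\one_{B_R}(x)\,k_{\zeta,2}(x,y)\,\one_{B_r}(y)\text{ has norm at most }\zeta^{-1}R^{1/s}r^{1/s'}\text{ on }L^s.
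\end{equation}
Let $b$ be the Busemann function $b(x)=-\langle\hat\rho,H\rangle$ for $x\in Ne^Ho$, where $G=NAK$. Then $|b(x)|\le|x|$, $|\nabla b|=1$ and $\Delta b=2|\rho|$. Hence the image of the measure $h_t(x,y)\,dy$ under $y\mapsto b(y)-b(x)$ is Gaussian with mean $2|\rho|t$ and variance $2t$. Integration in $t$ gives, for $F\ge0$,
\[
\int_\X k_{\zeta,2}(x,y)F(b(y)-b(x))\,dy=\frac1{2\zeta}\int_\R F(\tau)e^{|\rho|\tau-\zeta|\tau|}d\tau.
\]
Put $g=e^{-(|\rho|+\zeta)b}$, so that $g^{s-1}=e^{-(|\rho|-\zeta)b}$. Since $e^{\pm\zeta\tau-\zeta|\tau|}\le1$,
\[
\int_{|b(y)|\le r}k_{\zeta,2}(x,y)g(y)\,dy\le\frac r\zeta\,g(x),\qquad
\int_{|b(x)|\le R}k_{\zeta,2}(x,y)g(x)^{s-1}dx\le\frac R\zeta\,g(y)^{s-1}.
\]
Schur's test gives \eqref{green}.
\end{proof}

\begin{proposition}\label{glob}
Suppose that \textup{(C)} holds, together with \textup{(P)} where Theorem \ref{T2} requires it. Then $T^\infty:L^p\to L^q$ is bounded.
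\end{proposition}
\begin{proof}
By (C1) and its adjoint, $v\in L^{p'}(B_1)$ and $u\in L^q(B_1)$. By \eqref{har} and H\"older's inequality we may therefore replace $u,v$ on $(0,1]$ by the constants $u(1),v(1)$. Both weights are then $O((1+|x|)^M)$. By duality, only the following cases need to be treated.

\emph{Case 1: $q>s$ and $p'>s$.} By (C2) and moderateness, $u(x)v(y)\lesssim(1+d(x,y))^M$. So $T^\infty$ is dominated by convolution with $h=(1+|\cdot|)^M\kappa$. If $\zeta>0$, let $r$ be the point of $[p,q]$ closest to $2$. Then $\min\{r,r'\}>s$, and the convolution is bounded on $L^r$ by \eqref{herz} and Lemma \ref{shell}(b). If $\zeta=0$, choose $2<r<\min\{p',q\}$. Then $h\in L^r$, and the convolution maps $L^p$ to $L^r$ by \eqref{ks}. Smoothing completes both cases.

\emph{Case 2: $q<s$.} Put $w=(1+|\cdot|)^M$. By smoothing, we may assume that $p=q$ and $v=w$. We claim that, for $R\ge1$,
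\begin{equation}\label{super}
\|(wf)*\kappa\|_{L^q(B_R)}\lesssim|B_R|^{1/q}\kappa_R\|f\|_q.
\end{equation}
Split $\kappa=h_1+h_2$ with $h_1=\kappa\one_{B_R}$. By Lemma \ref{shell}(a), $\|h_1\|_r\lesssim|B_R|^{1/r}\kappa_R$ for $q<r<s$. If $\zeta>0$, the same bound holds for $h_2$ with $s<r<2$. In both cases \eqref{wh1} and Lemma \ref{shell}(e) give the required estimate. If $\zeta=0$, then $h_2\le R^{\sigma-\nu}\varphi_0$. We use \eqref{wh2} and $R^{\sigma-\nu}\|\varphi_0\|_{L^q(B_R)}\asymp|B_R|^{1/q}\kappa_R$. This proves \eqref{super}. Summing over unit shells, and using moderateness and Lemma \ref{shell}(a), we get
\[
\|T^\infty f\|_q^q\lesssim\|f\|_q^q\sum_{R=1}^\infty u(R)^q|B_{R+1}|\kappa_{R+1}^q\lesssim\|f\|_q^q\,\|u\kappa\|_q^q.
\]
The last norm is finite by (C1).

\emph{Blocks far above the diagonal when $q=s$.} In the remaining cases $q=s$, and $T^\infty$ is dominated by $\sum_{i,j}u_iv_j\cK_{ij}$. Suppose that $p'>s$, which fails only if $\zeta=0$ and $p=2$. For $j\ge i+2$, H\"older's inequality and Lemma \ref{shell}(b) give
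\[
\|\cK_{ij}\|_{L^p\to L^s}\le|\Omega_i|^{1/s}\|\kappa\|_{L^{p'}(|x|\ge2^{j-1})}\lesssim\exp(C2^i-c2^j).
\]
The weights grow at most polynomially. So, for a large fixed $L\ge2$, the blocks with $j\ge i+L$ have summable norms, and we discard them.

\emph{Case 3: $q=s$, and either $p<s$ or $p=s=1$.} Here \eqref{ks} holds with $r=s$. If $|i-j|<L$ and $m=\min\{i,j\}$, then by Lemma \ref{shell}(c),
\[
u_iv_j\|\cK_{ij}\|_{L^p\to L^s}\lesssim u_mv_m\Big(\int_1^{2^m}t^{s\mu}\frac{dt}t\Big)^{1/s}\lesssim1,
\]
by (C3). These blocks lie on finitely many diagonals, so their sum is bounded. For $j\le i-L$ we have $2^{i-1}\le d(x,y)\le2^{i+2}$. Put $f_j=\|f\|_{L^p(\Omega_j)}$ and apply \eqref{ks} once for each $i$. The $L^s$ norm of this part, raised to the power $p$, is at most a constant times
\[
\Big(\sum_i(u_i2^{i\mu})^s\Big(\sum_{j<i}v_j^pf_j^p\Big)^{s/p}\Big)^{p/s}\le\sum_jf_j^p\,v_j^p\Big(\sum_{i>j}(u_i2^{i\mu})^s\Big)^{p/s}\lesssim\|f\|_p^p.
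\]
We used Minkowski's inequality and then (C3).

\emph{Case 4: $p=q=s>1$.} Let $S$ be the operator on $L^s(1,\infty)$ with kernel $u(t)\Lambda(t,\tau)v(\tau)\one_{\tau<t}$. Test it on functions that are constant on each $[2^{i-1},2^i]$. This shows that the matrix
\[
\big(u_iv_j2^{i/s+j/s'}\Lambda(2^i,2^j)\big)_{1\le j\le i}
\]
has norm $\lesssim\|S\|$ on $\ell^s$. The entries with $i<j<i+L$ are dominated by the diagonal ones. If $\zeta=0$, the blocks with $j>i$ are covered by exchanging $u$ and $v$. By Lemma \ref{block}, it thus suffices to bound $S$.

For $\zeta=0$ this is \eqref{hardy} with (P0). Let $\zeta>0$. Where $\tau<\sqrt t$, the kernel is $u(t)t^{\mu-1/s}v(\tau)\tau^{(\ell-1)/s'}$, and \eqref{hardy} applies by (P1). Where $\sqrt t\le\tau<t$, the kernel is $u(t)t^{\sigma/2-1}v(\tau)$. As is usual for Hardy operators with two variable limits \cite{HS98}, we cut $(1,\infty)$ into the intervals $I_m=[R_m,R_m^2)$, where $R_m=2^{2^m}$ and $m\in\mathbb Z$. If $t\in I_m$, then $\tau\in I_m\cup I_{m-1}$. On $I_m\times I_m$ the only constraint is $\tau<t$, and \eqref{hardy} is bounded by (P2) with $r=R_m$. On $I_m\times I_{m-1}$ the only constraint is $t\le\tau^2$, and \eqref{hardy} is bounded by (P2) with $R=R_m$. These bounds are uniform in $m$, so $S$ is bounded.
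\end{proof}

\subsection{Necessity}
\begin{proposition}\label{nec}
For arbitrary weights, $\cA+\cA^*\lesssim\|T\|_{L^p\to L^q}$. For moderate weights, $\cA+\cA^*<\infty$ implies \textup{(C)}.
\end{proposition}
\begin{proof}
Let $y\in B(z,r)$ with $r\le1$. Then $k(x,y)\gtrsim k^{(r)}(x,z)$ for all $x$. This follows from the doubling of $k_*$ if $d(x,z)\le2$, and from \eqref{har} otherwise. Hence $Tf(x)\gtrsim u(x)k^{(r)}(x,z)\int_{B(z,r)}vf$ for $f\ge0$. This and duality prove the first claim.

Now let $\cA+\cA^*<\infty$. Taking $z=o$ gives (C1). Taking $|z|=3$ gives $r^{n/p'}\|k\|_{L^q(B_2\setminus B_r)}\lesssim1$ for $r\le1$. This forces $\sigma\ge n\theta$. If $p=1$, it forces $k\in L^q(B_1)$, that is, $\sigma>n\theta$. With the adjoint statement we get (C0).

Finally let $r\ge8$ and use the ball $B(z,1)$ with $|z|=r/2$. On this ball $v\gtrsim v(r)$. With $t=d(x,z)$, we have $u(x)\gtrsim u(r)$ for $t\le r/4$ and $u(x)\gtrsim u(2t)$ for $t\ge r$. The first bound gives (C2). If $q=s$, Lemma \ref{shell}(c) gives
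\[
v(r)^s\Big(u(r)^s\int_1^{r/4}t^{s\mu}\frac{dt}t+\int_{2r}^\infty(u(t)t^\mu)^s\frac{dt}t\Big)\lesssim1.
\]
The missing range $r/4\le t\le2r$ in (C3) contributes $O(u(r)^sr^{s\mu})$, which the first term dominates. The values $1\le r\le8$ follow from $r=8$.
\end{proof}

\begin{proposition}\label{necP}
Let $0\le\zeta<|\rho|$. If $u,v$ are moderate and $T$ is bounded on $L^s(\X)$, then $(u,v)$ satisfies \textup{(P)}.
\end{proposition}
\begin{proof}
If $\zeta=0$ and $1\le|y|\le r\le|x|$, then $k(x,y)\gtrsim|x|^{\sigma-\nu}\varphi_0(x,y)$. Testing on $K$-invariant functions and using the product formula, we get
\[
\|v\varphi_0\|_{L^2(1\le|y|\le r)}\,\big\|u|x|^{\sigma-\nu}\varphi_0\big\|_{L^2(|x|\ge r)}\lesssim\|T\|.
\]
By Lemma \ref{shell}(d), this is (P0).

Let $\zeta>0$. By \eqref{har} and \eqref{orb}, for $H'\in\fa^+$,
\begin{equation}\label{low}
\int_K\kappa(e^Ho,\omega e^{H'}o)\,d\omega\gtrsim e^{-2\rho(H')}\kappa(e^{H-H'}).
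\end{equation}
Fix $1\le r\le R$ and a small $\varepsilon>0$ depending only on $\X$. Given $F\ge0$ on $[1,R]$ and $G\ge0$ on $[R,\infty)$, define $K$-invariant functions by
\begin{align*}
f(e^{H'}o)&=e^{-2\rho(H')/s}F(\tau)&&\text{if }H'=\tfrac\tau4\hat\rho+Y',\quad|Y'|\le\varepsilon\min\{\tau,r\},\\
g(e^Ho)&=e^{-2\rho(H)/s'}G(t)&&\text{if }H=\tfrac t2\hat\rho+Y,\quad|Y|\le2\varepsilon\max\{\sqrt t,r\},
\end{align*}
where $Y,Y'\perp\rho$, and by zero elsewhere. On these sets $\delta\asymp e^{2\rho}$, $v(|H'|)\gtrsim v(\tau)$ and $u(|H|)\gtrsim u(t)$. In particular,
\[
\|f\|_s^s\asymp\int F^s\min\{\tau,r\}^{\ell-1}d\tau,\qquad\|g\|_{s'}^{s'}\asymp\int G^{s'}\max\{\sqrt t,r\}^{\ell-1}dt.
\]
In $\langle Tf,g\rangle$, use \eqref{low} and keep only those $Y$ with $|Y-Y'|\le\varepsilon\sqrt t$, all of which are admissible. Then $Z=H-H'$ lies in a narrow cone about $\rho$, with $|Z|\asymp t$ and $|Z|-\langle\hat\rho,Z\rangle\lesssim1$. Hence
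\[
e^{2\rho(Z)/s}\kappa(e^Z)\asymp t^{(\sigma-\ell-1)/2}e^{\zeta(\langle\hat\rho,Z\rangle-|Z|)}\asymp t^{(\sigma-\ell-1)/2}.
\]
Integration in $Y$ and $Y'$ gives
\[
\langle Tf,g\rangle\gtrsim\int_1^RFv\min\{\tau,r\}^{\ell-1}d\tau\int_R^\infty Gu\,t^{\sigma/2-1}dt.
\]
Taking the supremum over $F$ and $G$, we obtain
\[
\Big(\int_1^Rv^{s'}\min\{\tau,r\}^{\ell-1}d\tau\Big)^{1/s'}\Big(\int_R^\infty\Big(\frac{u\,t^{\sigma/2-1}}{\max\{\sqrt t,r\}^{(\ell-1)/s'}}\Big)^sdt\Big)^{1/s}\lesssim\|T\|.
\]
The choice $R=r^2$ gives (P1). Restricting the integrals to $\tau\ge r$ and $t\le r^2$ gives (P2).
\end{proof}

Propositions \ref{loc}, \ref{glob}, \ref{nec} and \ref{necP}, together with duality, prove Theorem \ref{T2}.

\subsection{Power weights: proof of Theorem \ref{T1}}
Let $u=r^{-\beta}$ and $v=r^{-\alpha}$. For $E=B_R\setminus B_1$ with $R\ge2$ we have $\langle T\one_E,\one_E\rangle\gtrsim R^{-|\alpha|-|\beta|}|E|$. Boundedness therefore gives $|E|^{-\theta}\lesssim R^{|\alpha|+|\beta|}$, which forces $p\le q$. It remains to evaluate (C) and (P). Condition (C2) is $\alpha+\beta\ge0$, which we now assume.

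\emph{Near the origin.} Put $a=\frac n{p'}-\alpha$, $b=\frac nq-\beta$ and $\lambda=\sigma-\alpha-\beta-n\theta=a+b+\sigma-n$. We have $v\in L^{p'}(B_1)$ exactly when $a>0$, or $a=0$ and $p=1$, and similarly for $u$. These are the first two conditions in (i). The local part of (C1) then reads
\[
\sup_{0<r<1}r^a\|t^bk_*(t)\|_{L^q((r,1),\,dt/t)}<\infty.
\]
This and (C0) hold if $\lambda>0$. If $\lambda<0$, then $\sigma<n$ and the supremum is infinite. Let $\lambda=0$. Then (C0) fails exactly when $\alpha+\beta=0$ and either $p=1$ or $q=\infty$. In all other cases $\sigma<n$, $(p,q)\ne(1,\infty)$ and $t^bk_*(t)=t^{-a}$. The supremum is then infinite exactly when $a=0$, that is, when $p=1$ and $\alpha=0$. With the adjoint condition, this gives (i).

\emph{At infinity.} By Lemma \ref{shell}, $uk\in L^q(\X\setminus B_1)$ exactly when $q>s$, or $q=s$ and $\beta>\mu$. In the latter case (C3) reads
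\[
\sup_{r\ge1}r^{-\alpha-\beta}\Big(\Big(\int_1^rt^{s\mu}\frac{dt}t\Big)^{1/s}+r^\mu\Big)<\infty.
\]
This gives (ii) and (iii). Given (iii), condition (P0) is (v).

\emph{The parabolic conditions.} Put $A=\alpha-\frac1{s'}$, $B=\beta-\frac\sigma2+\frac1{s'}$ and $c=\frac{\ell-1}{s'}$. Then $\beta>\mu$ means $2B+c>0$, and (iv) says that $A+B\ge0$, $A+2B\ge0$ and $(A,B)\ne(0,0)$. With norms taken for $dt/t$, the quantities in (P1) and (P2) are comparable to
\[
\|t^{c-A}\|_{L^{s'}(1,r)}\,r^{-2B-c}\qquad\text{and}\qquad\|t^{-A}\|_{L^{s'}(r,R)}\|t^{-B}\|_{L^s(R,r^2)}.
\]
Since $2B+c>0$, the first is bounded exactly when $A+2B\ge0$. If the second is bounded, the choice $R=2r$ gives $A+B\ge0$, and $(A,B)=(0,0)$ is impossible. Conversely, assume (iv). If $B>0$, then $t^{-A}\le t^B$ and the second quantity is $\lesssim R^BR^{-B}$. If $B\le0$, then $A>0$ and $t^{-B}\le t^{A/2}$, so it is $\lesssim r^{-A}r^A$. This completes the proof. \qed

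\section{Arbitrary radial weights}\label{S4}
We use the Euclidean two-weight theorem \cite{Saw88,GGK96}. Let $1<p<q<\infty$, and let $\Phi>0$ be continuous and non-increasing with $\Phi(r)\lesssim\Phi(2r)$. For any weights $u,v$ on $\R^n$, the $L^p\to L^q$ norm of the kernel $u(x)\Phi(|x-y|)v(y)$ is comparable to the sum of
\[
\sup_{z\in\R^n,\,r>0}\|v\|_{L^{p'}(B(z,r))}\|u\,\Phi(r+|\cdot-z|)\|_q
\]
and the adjoint quantity.

\subsection{Rank one: proof of Theorem \ref{T3}(i)}
The lower bound is in Proposition \ref{nec}. If $p=1$, then $\|T\|\le\operatorname{ess\,sup}_yv(y)\|uk(\cdot,y)\|_q$, and this is at most $\cA$, as one sees by letting $r\to0$. The case $q=\infty$ is dual. So let $1<p<q<\infty$.

For $T^0$, cover $\X$ by balls $B(z_i,1)$ whose doubles have bounded overlap. In normal coordinates, apply the Euclidean theorem to $\Phi=k_*$, $u\one_{B(z_i,2)}$ and $v\one_{B(z_i,1)}$. Small test balls contribute $\lesssim\cA+\cA^*$. Large ones contribute $\lesssim\|v\|_{L^{p'}(B(z_i,1))}\|u\|_{L^q(B(z_i,2))}\lesssim\cA$. Since $p\le q$, we get $\|T^0\|\lesssim\cA+\cA^*$.

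For $T^\infty$ we use the tree-like geometry of $\X$, through shadows of balls as in \cite{Ran}. Put $a_t=e^{t\hat\rho}o$ and $S_i=B_{i+1}\setminus B_i$ for $i\ge0$. Let $U_i=\|u\|_{L^q(S_i)}$ and $V_j=\|v\|_{L^{p'}(S_j)}$. By duality it suffices to treat the pairs $x\in S_i$, $y\in S_j$ with $i\ge j$. For these put
\[
w_{ij}=U_iV_j\,\kappa_{i-j}\,e^{-2|\rho|(1-\theta)j}.
\]
Take $z=a_{j+1/2}$. By \eqref{orb}, the set of $\omega$ with $d(\omega z,z)<\frac12$ has measure $\asymp e^{-2|\rho|j}$. For such $\omega$, the point $\omega a_t$ lies in $B(z,1)$ if $j\le t<j+1$. It lies at distance $i-j+O(1)$ from $z$ if $i\le t<i+1$. Since $\frac1q+\frac1{p'}=1-\theta$, the definition of $\cA$ gives
\begin{equation}\label{col}
\sup_j\Big(\sum_{i\ge j}w_{ij}^q\Big)^{1/q}\lesssim\cA.
\end{equation}

Write $d(a_i,\omega a_j)=i+j-2m$, with $0\le m\le j$. Geodesic triangles in $\X$ are uniformly thin, so for a suitable constant $C_0$,
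\[
m\le m_*(\omega):=\sup\{t\ge0:\ d(a_t,\omega a_t)\le C_0\}.
\]
The function $t\mapsto d(a_t,\omega a_t)$ is non-decreasing, so $|\{m_*>t\}|\lesssim e^{-2|\rho|t}$ by \eqref{orb}. Thus $\Psi=e^{2|\rho|(1-\theta)m_*}$ belongs to weak $L^{1/(1-\theta)}(K)$. By \eqref{kappa} and \eqref{phi}, and because $\theta>0$,
\[
\kappa(a_i,\omega a_j)\lesssim\kappa_{i-j}\,e^{-(2-\theta)|\rho|(j-m)}.
\]
Using $m\le\min\{j,m_*\}$ and $0<\theta<1$, we obtain, for some $c>0$,
\begin{equation}\label{pt}
U_iV_j\,\kappa(a_i,\omega a_j)\lesssim w_{ij}\,\Psi(\omega)\,e^{-c|j-m_*(\omega)|}.
\end{equation}

For $f,g\ge0$, let $F_j(\omega)$ be the $L^p$ norm of $t\mapsto f(\omega a_t)$ on $[j,j+1)$ for the radial volume measure. Define $G_i(\omega)$ in the same way from $g$ and $q'$. By \eqref{har} and H\"older's inequality in the radial variables, our part of $\langle T^\infty f,g\rangle$ is
\[
\lesssim\iint_{K\times K}\sum_{i\ge j}U_iV_j\,\kappa(a_i,\omega_1^{-1}\omega_2a_j)\,G_i(\omega_1)F_j(\omega_2)\,d\omega_1d\omega_2.
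\]
Insert \eqref{pt}, sum in $i$ by \eqref{col}, and then sum in $j$. The result is
\[
\lesssim\cA\iint_{K\times K}\Psi(\omega_1^{-1}\omega_2)\,\|G(\omega_1)\|_{\ell^{q'}}\|F(\omega_2)\|_{\ell^p}\,d\omega_1d\omega_2\lesssim\cA\,\|f\|_p\|g\|_{q'},
\]
by the weak Young inequality on $K$. \qed

\subsection{Higher rank: proof of Theorem \ref{T3}(ii)}
Let $\varrho$ be the value of $|\rho|$ for $\mathbb Y$, so that $|\rho|=\sqrt2\varrho$ on $\X$. Take
\[
p=\tfrac52,\qquad q=3,\qquad\zeta=\tfrac13\varrho,\qquad b=\tfrac58\varrho,\qquad\sigma>n.
\]
Then $k\asymp k^{(r)}\asymp\kappa$ and $p'=\frac53>s$. Up to a polynomial factor, $\kappa^3\delta\lesssim e^{-2\varrho|H|}$. Since $3b<2\varrho$, the triangle inequality gives $\cA\lesssim\|e^{b|\cdot|}\kappa\|_3<\infty$.

For $z=(z_1,z_2)$, choose a unit vector $(c_1,c_2)$ with $c_i\ge0$ and $|z_i|=c_i|z|$. Then $|z|-|y|\le\sum_ic_i(|z_i|-|y_i|)$. For $0\le\lambda\le2\varrho$ the function $e^{-\lambda|\cdot|}$ is superharmonic on $\mathbb Y$, because $\Delta|\cdot|\ge2\varrho$. As $bp'\le2\varrho$, the mean of $e^{bp'(|z|-|y|)}$ over any product of spheres centred at $z_1$ and $z_2$ is at most $1$. Hence $\cA^*\lesssim\|\kappa\|_{p'}<\infty$.

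Now let $a_t$ be a geodesic ray from the origin of $\mathbb Y$, let $R\ge1$, and take $L\ge9R^2$. In $\mathbb Y$ consider
\[
E=\{\omega a_t:\ d(\omega a_L,a_L)<1,\ \ L+4R\le t\le L+4R+1\}.
\]
By \eqref{orb}, $|E|\asymp e^{8\varrho R}$. Let $f$ and $g$ be the indicator functions of $B(a_L,1)\times B_{3R}$ and $E\times B_1$. For $y$ and $x$ in these two sets, $|x|-|y|\ge4R-2$ and $\kappa(x,y)\gtrsim R^{-C}e^{-7\varrho R-5\zeta R}$. Therefore
\[
\frac{\langle Tf,g\rangle}{\|f\|_p\|g\|_{q'}}\gtrsim R^{-C}e^{4bR-7\varrho R-5\zeta R}\,e^{8\varrho R/q}\,e^{6\varrho R/p'}=R^{-C}e^{\varrho R/10},
\]
which is unbounded in $R$. \qed

\section{The best constant}\label{S5}
We now prove Theorem \ref{T4}. By \cite{Her77,Bec08}, the operator $|x|^{-\beta}(-\Delta)^{-\sigma/2}|x|^{-\alpha}$ on $L^2(\R^N)$ has norm $C_N(\alpha,\beta)$ whenever $\alpha+\beta=\sigma>0$ and $\alpha,\beta<N/2$.

By Lemma \ref{rad} we may restrict to $K$-invariant functions. Multiplication by $\delta^{1/2}$ maps them isometrically onto $L^2(\fa^+)$. By \cite[Part I, Theorem 2.1.1]{HS94}, it carries $-\Delta-|\rho|^2$ to
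\[
-\Delta_\fa+W,\qquad W(H)=\sum_{\eta\in\Sigma^+}\frac{m_\eta(m_\eta+2m_{2\eta}-2)|\eta|^2}{4\sinh^2\eta(H)}.
\]
The density $\delta$ vanishes to order at least one on each wall. Logarithmic cut-offs therefore show that $C_c^\infty(\fa^+)$ is a form core. So the semigroup is the increasing limit of Dirichlet semigroups on compact subdomains of $\fa^+$, and it is given by the Feynman--Kac formula
\[
P_t^WF(H)=\mathbb E_H\Big[e^{-\int_0^tW(X_\tau)d\tau}F(X_t);\ X_\tau\in\fa^+\text{ for }0\le\tau\le t\Big].
\]
Here $X$ is the Brownian motion generated by $\Delta_\fa$. For any continuous $V$ on the open chamber, let $Q(V)\in[0,\infty]$ be the norm on $L^2(\fa^+)$ of the positive operator
\[
|H|^{-\beta}\,\Gamma(\tfrac\sigma2)^{-1}\int_0^\infty t^{\sigma/2-1}P_t^V\,dt\ |H|^{-\alpha}.
\]
The best constant is $Q(W)$. The functional $Q$ is non-increasing in $V$. By Fatou's lemma it is lower semicontinuous under locally uniform convergence. Since $\alpha+\beta=\sigma$, it is invariant under $V\mapsto\lambda^2V(\lambda\,\cdot)$.

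The rescaled potentials $\lambda^2W(\lambda\,\cdot)$ tend to $0$ as $\lambda\to\infty$. As $\lambda\to0$, they tend to the potential $W_0$ obtained by replacing $\sinh\eta(H)$ with $\eta(H)$. Hence
\begin{equation}\label{lsc}
Q(W)\ge\max\{Q(0),Q(W_0)\}.
\end{equation}

We identify the two limits. Run the same reduction on the Euclidean space $T_o\X\cong\R^n$, with the isotropy action of $K$. The density is now $\prod\eta(H)^{m_\eta}$, and the potential is $W_0$. So $Q(W_0)=C_n(\alpha,\beta)$ if $\alpha,\beta<n/2$. Next, run it on the tangent space of the symmetric space of the complex group whose positive roots are $\Sigma_r^+$. That space has dimension $\nu$ and an isometric chamber. All its multiplicities equal $2$, so its potential vanishes. So $Q(0)=C_\nu(\alpha,\beta)$ if $\alpha,\beta<\nu/2$.

Suppose that $m_\eta+m_{2\eta}\ge2$ for all indivisible $\eta$, so that $D=\nu$. With $m=m_\eta$ and $m'=m_{2\eta}$, the roots $\eta$ and $2\eta$ contribute to $W$ the term
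\[
\frac{|\eta|^2}{4\sinh^2\eta(H)}\Big(m(m+2m'-2)+\frac{m'(m'-2)}{\cosh^2\eta(H)}\Big).
\]
The bracket lies between $m(m+2m'-2)$ and $(m+m')(m+m'-2)$, and both are non-negative. Thus $W\ge0$ and $Q(W)\le Q(0)$. With \eqref{lsc}, this gives $Q(W)=C_\nu(\alpha,\beta)$.

Suppose instead that $m_\eta+m_{2\eta}\le2$ for all indivisible $\eta$, so that $D=n$. The multiplicity $m_\eta$ is even whenever $2\eta$ is a root, so every $m_{2\eta}$ vanishes. All coefficients in $W$ are then non-positive, and $\sinh t\ge t$ gives $W\ge W_0$. With \eqref{lsc}, this gives $Q(W)=Q(W_0)=C_n(\alpha,\beta)$. \qed

\end{document}
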